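\documentclass{llncs}

\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{thm-restate}
\usepackage{hyperref}

\let\phi=\varphi
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\var}{\text{\normalfont\bfseries var}}
\newcommand{\VCSP}{\text{\normalfont VCSP}}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\begin{document}

\title{Backdoors to Tractable Valued CSP:\\ A Short Proof by Weight Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Ganian, Ramanujan and Szeider showed that the Valued CSP is fixed-parameter tractable in the size $k$ of a smallest backdoor into a scattered class, provided that the underlying languages are conservative, globally tractable and efficiently recognizable, and have bounded arity and a finite domain. Their proof is a two-step reduction to an involved backdoor detection algorithm for the CSP. We give a short and self-contained proof of the same theorem. The algorithm alternates between cutting the instance into pieces of small radius and doubling the weights of some variables, and the only graph algorithm it needs is the computation of shortest paths. A small change in the cutting rule brings the parameter dependence down to $2^{\bigoh(k\log k)}$.
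\end{abstract}

\section{Introduction}
\label{sec:intro}

The Valued CSP (VCSP) asks for an assignment of values to variables that minimizes a given sum of cost functions. The problem is NP-hard, but it becomes polynomial-time solvable when all cost functions come from a suitable \emph{language}. A \emph{backdoor} measures how far an instance is from such a tractable case: it is a set of variables all of whose instantiations lead into a prescribed tractable class. A particularly generous choice of this class is the \emph{scattered class} of several tractable languages, in which every connected component may use its own language from the list.

The main result of Ganian, Ramanujan and Szeider~\cite[Theorem~2]{GRS16} is that VCSP is fixed-parameter tractable in the size of a smallest backdoor into a scattered class (Theorem~\ref{thm:main} below). Their proof replaces the possibly infinite languages by finite ones, encodes these by relations over a larger domain, and then calls the backdoor detection algorithm for the CSP from~\cite{GRS17}. Most of the difficulty lies in that algorithm, which combines iterative compression, important separator sequences and a pattern replacement technique. We are not aware of any other proof of the theorem.

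In this paper we prove the theorem from first principles. We keep a weight on each variable and repeat the following steps, where $k$ bounds the size of some unknown backdoor.
\begin{enumerate}
\item Choose a set $Z$ of $\bigoh(k^2)$ variables whose removal leaves only components of small weighted radius.
\item Try to solve the instance by going through the assignments of $Z$. A failure is witnessed by a constant number of variables in one component.
\item Join these variables by shortest paths and double the weights along the paths.
\end{enumerate}
The paths are light, so the total weight grows slowly. They also meet the backdoor, so the weight of the backdoor grows quickly. Hence the second step succeeds within $\bigoh(k\log n)$ rounds, where $n$ is the number of variables.

The argument leaves the languages unchanged and does not distinguish between finite and infinite ones. It uses no flows, important separators or linear programs, and no result from the literature. Unlike the approach of~\cite{GRS16}, it does not produce a backdoor of size $k$; the theorem only asks for a solution of the instance.

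\subsection*{Related Work}

Backdoors are due to Williams \emph{et al.}~\cite{WGS03}. Gaspers \emph{et al.}~\cite{GMOSZ17} allowed the target language to depend on the assignment, and Ganian \emph{et al.}~\cite{GRS17} allowed it to depend on the component as well, obtaining parameter dependence $2^{2^{\bigoh(k)}}$ for the CSP. That one can solve an instance without finding a smallest backdoor is a familiar idea; see, e.g., Gaspers and Szeider~\cite{GS13}. Two devices in our Lemma~\ref{lem:solve} come from~\cite{GRS16}. One is to select a bounded number of variables from one offending constraint per language (Lemma~2 there, following~\cite{GMOSZ17}), and the other is to simulate partial assignments by unary constraints.

The analogous vertex deletion problem for scattered graph classes was studied by Jacob \emph{et al.}~\cite{JKMR23}. For classes with finitely many forbidden induced subgraphs, Jansen \emph{et al.}~\cite{JKW23} gave a single-exponential algorithm, based on a generalization of important separators and a branching procedure with three progress measures.

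Both of our graph-theoretic tools are classical. Lemma~\ref{lem:cut} is a crude form of the region growing technique of Leighton and Rao~\cite{LR99} and Garg \emph{et al.}~\cite{GVY96}, and Corollary~\ref{cor:fast} uses their volume argument. The doubling scheme and its analysis are those of Clarkson~\cite{Clarkson95} and of Br\"onnimann and Goodrich~\cite{BG95}, with our set $Z$ in the role of an $\varepsilon$-net. Multiplicative updates along shortest paths are also well known from multicommodity flow algorithms~\cite{GK07}. Finally, the witnesses found in the second step behave like the terminal sets of \textsc{Steiner Multicut}, for which Klein \emph{et al.}~\cite{KPRT97} gave a polynomial-time approximation and Osipov and Wahlstr\"om~\cite{OW23} a fixed-parameter one. Our contribution is to show that region growing and weight doubling, in their most basic forms, suffice for backdoors into scattered classes.

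\section{Preliminaries}
\label{sec:prelim}

We use the definitions of~\cite{GRS16} and write $[\ell]$ for $\{1,\dots,\ell\}$.

\subsection{Valued Constraint Satisfaction}

Let $D$ be a finite nonempty \emph{domain}. A \emph{cost function} of arity $a\geq 0$ is a map $\phi\colon D^a\to\mathbb{Q}_{\geq 0}\cup\{\infty\}$, given by its table of values. A VCSP \emph{instance} $\cP=(V,D,\cC)$ has a finite set $V$ of variables and a finite multiset $\cC$ of \emph{constraints} $c=(\vec{x},\phi)$, where the \emph{scope} $\vec{x}$ is a tuple of variables whose length is the arity of $\phi$. An assignment $\alpha\colon V\to D$ has cost $\sum_{(\vec{x},\phi)\in\cC}\phi(\alpha(\vec{x}))$, and a \emph{solution} is an assignment of least cost. We write $\var(c)$ for the set of variables in the scope of $c$, and say that $c$ \emph{meets} a set $A$ if $\var(c)\cap A\neq\emptyset$.

Let $Z\subseteq V$ and $\tau\colon Z\to D$. The constraint $c|_\tau$ arises from $c$ by substituting $\tau(z)$ for every occurrence of every $z\in Z$; its variables are $\var(c)\setminus Z$. Doing this for all constraints gives the instance $\cP|_\tau$ on $V\setminus Z$. The restriction of $\tau$ to $Y\subseteq Z$ is denoted by $\tau[Y]$.

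The \emph{primal graph} $G$ of $\cP$ has vertex set $V$, with two variables adjacent if they occur in a common scope. A set of vertices is \emph{connected} if it induces a connected subgraph, and we identify components with their vertex sets. The primal graph of $\cP|_\tau$ is $G-Z$. If $c$ meets a component $A$ of $G-Z$, then $\var(c)\subseteq A\cup Z$.

\subsection{Valued Constraint Languages}

A \emph{language} $\Delta$ is a possibly infinite set of cost functions over $D$, which by convention includes all those of arity $0$. The class $\VCSP[\Delta]$ consists of the instances that use only cost functions from $\Delta$. The language is \emph{globally tractable} if a polynomial-time algorithm solves all instances in $\VCSP[\Delta]$, \emph{efficiently recognizable} if membership in $\Delta$ is decidable in polynomial time, and \emph{conservative} if every unary cost function belongs to it.

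\subsection{Parameterized Complexity}

A problem is \emph{fixed-parameter tractable} in a parameter $k$ if inputs of size $N$ can be solved in time $f(k)\cdot N^{\bigoh(1)}$ for a computable function $f$. We abbreviate such a bound by $\bigoh^*(f(k))$ and refer to~\cite{Cygan15} for background.

\section{Backdoors into Scattered Classes}
\label{sec:scattered}

\subsection{Scattered Classes}

Let $\Delta_1,\dots,\Delta_\ell$ be languages over $D$. An instance belongs to the \emph{scattered class}
\[
\cH=\VCSP[\Delta_1]\oplus\dots\oplus\VCSP[\Delta_\ell]
\]
if it splits into $\ell$ variable-disjoint subinstances, the $i$-th of which is in $\VCSP[\Delta_i]$. A set $X\subseteq V$ is a \emph{backdoor} of $\cP$ into $\cH$ if $\cP|_\sigma\in\cH$ for all $\sigma\colon X\to D$. Note that $V$ itself is always a backdoor. A component of the primal graph cannot be divided between variable-disjoint subinstances, and this gives the only property of backdoors that we need.

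\medskip
\noindent\textbf{Observation 1.}
\emph{Let $X$ be a backdoor of $\cP$ into $\cH$, let $\sigma\colon X\to D$, and let $C$ be a component of $G-X$. Then there is an $i\in[\ell]$ such that, for every constraint $c$ meeting $C$, the cost function of $c|_\sigma$ is in $\Delta_i$.}

\subsection{Solving Instances with a Small Backdoor}

The goal of this subsection is the following result.

\begin{restatable}{theorem}{maintheorem}
\label{thm:main}
Fix languages $\Delta_1,\dots,\Delta_\ell$ of bounded arity over a finite domain $D$, each of which is conservative, globally tractable and efficiently recognizable. Then $\VCSP$ is fixed-parameter tractable in the minimum size of a backdoor of the input into $\cH=\VCSP[\Delta_1]\oplus\dots\oplus\VCSP[\Delta_\ell]$.
\end{restatable}

From now on we fix such languages, and all backdoors are into $\cH$. Let $q$ bound the arities of the languages, and put
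\[
d=|D| \qquad\text{and}\qquad r=\ell(q+1).
\]
Let $\cP=(V,D,\cC)$ be the input, with primal graph $G$ and $n=|V|\geq 1$.

We prove two lemmas. The first shows that any set $Z$ of variables either lets us solve $\cP$ or reveals something about all backdoors. The second, which is purely about graphs, supplies the sets $Z$ that we will try.

\begin{definition}
A set $O\subseteq V$ is an \emph{obstruction} if every connected set $T\supseteq O$ of vertices of $G$ intersects every backdoor of $\cP$.
\end{definition}

\begin{lemma}
\label{lem:solve}
Given $\cP$ and $Z\subseteq V$, one can compute in time $\bigoh^*((2d)^{|Z|})$ either a solution of $\cP$, or an obstruction of size at most $r$ that lies in one component of $G-Z$.
\end{lemma}

\begin{proof}
Say that a constraint $c$ \emph{fits} $\Delta_i$ under $\tau\colon Z\to D$ if, for some $Y\subseteq Z$, the cost function of $c|_{\tau[Y]}$ is in $\Delta_i$. (We allow $Y\neq Z$ because $\Delta_i$ need not be closed under partial assignments.) By efficient recognizability we can decide this for all $c$, $i$ and $\tau$ within the stated time. There are two cases.

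\smallskip
\noindent\emph{Case 1: for every $\tau\colon Z\to D$ and every component $A$ of $G-Z$, there is an $i$ such that all constraints meeting $A$ fit $\Delta_i$ under $\tau$.}

Fix $\tau$, $A$ and such an $i$. For $\alpha\colon A\to D$, let $g(\alpha)$ be the total cost under $\alpha\cup\tau$ of the constraints meeting $A$. Form an instance on $A\cup Z$ as follows. For each $c$ meeting $A$, take a constraint $c|_{\tau[Y]}$ whose cost function is in $\Delta_i$. For each $z\in Z$, take the unary constraint on $z$ with cost $0$ at $\tau(z)$ and $\infty$ elsewhere. As $\Delta_i$ is conservative, this instance is in $\VCSP[\Delta_i]$, so we can solve it in polynomial time. In it, the assignment $\alpha\cup\tau$ costs $g(\alpha)$, and every assignment that disagrees with $\tau$ costs $\infty$. Hence the restriction of a solution to $A$ minimizes $g$. (If the optimum is $\infty$, then every $\alpha$ minimizes $g$.)

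Each constraint of $\cP$ either meets exactly one component of $G-Z$ or has all its variables in $Z$. The minimizers for the individual components therefore combine into a cheapest extension of $\tau$ to $V$. The best of these $d^{|Z|}$ extensions is a solution of $\cP$.

\smallskip
\noindent\emph{Case 2: there are $\tau\colon Z\to D$, a component $A$ of $G-Z$ and constraints $c_1,\dots,c_\ell$ meeting $A$ such that, for each $i$, the constraint $c_i$ does not fit $\Delta_i$ under $\tau$.}

Let $O_i$ consist of $q+1$ variables of $\var(c_i)\setminus Z$, or of all of them if there are at most $q$. Then $\emptyset\neq O_i\subseteq A$. We output $O=O_1\cup\dots\cup O_\ell$, which has size at most $r$.

Suppose that some connected set $T\supseteq O$ is disjoint from some backdoor $X$. Then $O$ lies in one component $C$ of $G-X$, and all of $c_1,\dots,c_\ell$ meet $C$. Choose $\sigma\colon X\to D$ agreeing with $\tau$ on $X\cap Z$. By Observation~1 there is an $i$ such that the cost function of $c_i|_\sigma$ is in $\Delta_i$. The scope of $c_i|_\sigma$ contains $O_i$, so $|O_i|\leq q$, and therefore $O_i=\var(c_i)\setminus Z$. Since $O_i$ is disjoint from $X$, we get $\var(c_i)\cap X\subseteq Z$. Thus $c_i|_\sigma=c_i|_{\tau[X\cap Z]}$, and $c_i$ fits $\Delta_i$ under $\tau$. This contradiction shows that $O$ is an obstruction.
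\end{proof}

For a weight function $w$ on $V$ and a set $U\subseteq V$, let $w(U)=\sum_{v\in U}w(v)$. The \emph{weight} of a path is the weight of its vertex set, including the ends.

\begin{lemma}
\label{lem:cut}
Given a graph $G$ with positive integer weights $w$ on its vertex set $V$, and an integer $m\geq 1$, one can compute in polynomial time a set $Z\subseteq V$ with $|Z|\leq m^2$ and a \emph{center} in each component of $G-Z$, such that every vertex of the component is joined to the center by a path of weight at most $2w(V)/m$.
\end{lemma}

\begin{proof}
Put $h=w(V)/m$. Start with $H=G$ and $Z=\emptyset$, and repeat the following until $H$ has no vertices. Pick a vertex $s$ of $H$, and let $\delta(v)$ be the least weight of an $s$--$v$ path in $H$. For real $\rho\geq 0$, define the following sets of vertices reachable from $s$ in $H$:
\[
B_\rho=\{\,v \mid \delta(v)\leq\rho\,\},\qquad
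S_\rho=\{\,v \mid \delta(v)-w(v)\leq\rho<\delta(v)\,\}.
\]
The values $\rho$ with $v\in S_\rho$ form an interval of length $w(v)$. Hence the average of $|S_\rho|$ over $\rho\in[h,2h]$ is at most $w(V)/h=m$. Choose $\rho\in[h,2h]$ with $|S_\rho|\leq m$; it is enough to try $h$ and the endpoints of the intervals. Add $S_\rho$ to $Z$, record the \emph{ball} $B_\rho$ with center $s$, and delete $B_\rho\cup S_\rho$ from $H$. The deleted set contains $s$, so there are at most $|V|$ iterations.

The nonempty recorded balls partition $V\setminus Z$. A ball $B_\rho$ contains a lightest path in $H$ from $s$ to each of its vertices, and this path has weight at most $2h$. Moreover, a vertex $v$ of $H$ with a neighbor in $B_\rho$ satisfies $\delta(v)\leq\rho+w(v)$, so it is deleted together with $B_\rho$ and lies in no later ball. Thus the nonempty balls are exactly the components of $G-Z$, and their centers are as required.

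It remains to bound $|Z|$. If the chosen set $S_\rho$ contains a vertex $v$, then a lightest $s$--$v$ path in $H$ lies in $B_\rho\cup\{v\}$ and has weight $\delta(v)>h$. So every iteration that enlarges $Z$ deletes more than $w(V)/m$ weight from $H$. There are at most $m$ such iterations, and each adds at most $m$ vertices to $Z$.
\end{proof}

We can now put the two lemmas together.

\maintheorem*

\begin{proof}
The algorithm runs in phases $k=1,2,\dots$ until it finds a solution. Phase $k$ sets $w(v)=1$ for all $v\in V$ and then performs the following round $4k\lceil\log_2 n\rceil+1$ times.
\begin{enumerate}
\item Apply Lemma~\ref{lem:cut} to $G$, $w$ and $m=4kr$ to obtain $Z$.
\item Apply Lemma~\ref{lem:solve} to $\cP$ and $Z$. If this gives a solution, output it and stop.
\item Otherwise we have an obstruction $O$ with $|O|\leq r$ in a component of $G-Z$. Join the center of this component to each vertex of $O$ by a lightest path in $G$, and let $T$ be the set of vertices on these paths. Double $w(v)$ for every $v\in T$.
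\end{enumerate}
Any output is correct by Lemma~\ref{lem:solve}. We claim that if $\cP$ has a backdoor $X$ with $|X|\leq k$, then the algorithm stops in phase $k$ at the latest.

Suppose that phase $k$ completes $t\geq 1$ rounds without stopping. Just before each doubling we have $w(T)\leq r\cdot 2w(V)/m=w(V)/(2k)$, so each round multiplies $w(V)$ by at most $1+1/(2k)$. On the other hand, $T$ is connected and contains an obstruction, so each round doubles the weight of some variable of $X$. Hence some $x\in X$ has been doubled at least $t/k$ times. Using $e^{1/2}<2^{3/4}$, we obtain
\[
2^{t/k}\;\leq\; w(x)\;\leq\; w(V)\;\leq\; n\Bigl(1+\frac{1}{2k}\Bigr)^{t}\;\leq\; n\,e^{t/(2k)}\;\leq\; n\,2^{3t/(4k)}.
\]
This gives $t\leq 4k\log_2 n$. So phase $k$ cannot complete all its rounds, which proves the claim.

Now let $k$ be the minimum size of a backdoor, or $k=1$ if that size is $0$. As $k\leq n$, the first $k$ phases consist of polynomially many rounds, and all weights have polynomially many bits. In each of these rounds $|Z|\leq(4kr)^2$. The total running time is therefore $\bigoh^*\bigl((2d)^{16r^2k^2}\bigr)$.
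\end{proof}

\subsection{Improving the Running Time}

The proof of Theorem~\ref{thm:main} is complete. A more careful choice of the radius gives a better bound.

\begin{corollary}
\label{cor:fast}
Under the assumptions of Theorem~\ref{thm:main}, an instance that has a backdoor of size at most $k$, where $k\geq 2$, can be solved in time $\bigoh^*(2^{\bigoh(k\log k)})$.
\end{corollary}

\begin{proof}
It suffices to replace the bound $m^2$ in Lemma~\ref{lem:cut} by $m\ln m$. In the proof of that lemma, choose $\rho\in[0,2h]$ so as to minimize $|S_\rho|/w(B_\rho\cup S_\rho)$, again by trying the endpoints of the intervals. Only the bound on $|Z|$ is affected by this change.

We show that the minimum is at most $(\ln m)/h$. This is clear if $S_\rho$ is empty for some $\rho\in[0,2h]$. Otherwise, the function $F(\rho)=\int_0^\rho|S_u|\,\mathrm{d}u$ satisfies $F(h)\geq h$. Only vertices $v\in B_\rho\cup S_\rho$ contribute to $F(\rho)$, and each contributes at most $w(v)$, so $F(\rho)\leq w(B_\rho\cup S_\rho)\leq mh$. Consequently,
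\[
\int_h^{2h}\frac{|S_\rho|}{w(B_\rho\cup S_\rho)}\,\mathrm{d}\rho
\;\leq\;\int_h^{2h}\frac{|S_\rho|}{F(\rho)}\,\mathrm{d}\rho
\;=\;\ln\frac{F(2h)}{F(h)}\;\leq\;\ln m,
\]
and the bound on the minimum follows. The sets $B_\rho\cup S_\rho$ deleted in different iterations are disjoint, so $|Z|\leq w(V)\cdot(\ln m)/h=m\ln m$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that shortest paths and weight doubling are enough to exploit a small backdoor into a scattered class, even though the backdoor is never identified. The proof asks little of the languages. Conservativeness is used only for the $d$ unary cost functions that fix a variable to a value. Membership is tested only in the languages $\Delta_i$ themselves, so their closures under partial assignments, with which the proof in~\cite{GRS16} works, need not be recognized.

Two questions suggest themselves. The first is whether an equally short argument gives parameter dependence $2^{\bigoh(k)}$. The second is whether weight doubling also simplifies the algorithms for more general measures, such as those based on the depth or the treewidth of a backdoor rather than its size.

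\end{document}
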